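\documentclass[11pt]{article}

\usepackage{times,amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\pb}{{\sc Subdivision}}
\newenvironment{subproof}{\par\noindent {\it Subproof}.\ }{\hfill$\lozenge$\par\vspace{11pt}}

\title{The subdivision problem for digraphs of order $4$:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a fixed digraph $F$, the problem $F$-\pb\ asks whether an input digraph contains a subdivision of $F$. Havet, Maia and Mohar determined its complexity for all digraphs $F$ of order $4$, apart from five digraphs and their converses. We give polynomial-time algorithms for all five. This completes the classification and proves the dichotomy conjecture of Bang-Jensen, Havet and Maia for digraphs of order $4$. Four of the algorithms rest on Menger's Theorem and extend to infinite families. The fifth uses the recognition of sign-nonsingular matrices, which also allows us to decide whether a digraph has two disjoint directed cycles, one of them through a prescribed vertex.
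\end{abstract}

\section{Introduction}

Our digraphs are finite and have neither loops nor parallel arcs; directed $2$-cycles are allowed. An {\it $F$-subdivision} arises from a digraph $F$ when its arcs are replaced by internally disjoint directed paths with the same ends and directions. Each digraph $F$ defines a decision problem.

\medskip
\noindent {\sc $F$-Subdivision}\\
\underline{Input}: A digraph $D$.\\
\underline{Question}: Is some subdigraph of $D$ an $F$-subdivision?
\medskip

We call $F$ {\it tractable} if this problem has a polynomial-time algorithm, and {\it intractable} if it is NP-complete. When the images of the vertices of $F$ are prescribed in the input, the complexity was determined for every $F$ by Fortune, Hopcroft and Wyllie~\cite{FHW}. The version above was investigated by Bang-Jensen, Havet and Maia, who expect a dichotomy for it too.

\begin{conjecture}[Bang-Jensen et al.~\cite{BHM}]\label{conj}
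Every digraph is tractable or intractable.
\end{conjecture}

They confirmed this for digraphs of order at most $3$. Havet, Maia and Mohar~\cite{HMM} then treated order $4$. To state their result, call a vertex {\it big} if its indegree or its outdegree is at least $3$, or if both are equal to $2$. A digraph and its {\it converse}, obtained by reversing all arcs, give equivalent problems.

\begin{table}[htb]
\centering
\begin{tabular}[t]{|c|l|l|}
\hline
 & $2$-cycles & other arcs\\
\hline
$N_1$ & $aba$, $cdc$ & $ca$, $da$\\
$N_2$ & $aba$, $cdc$ & $bc$, $ac$, $bd$\\
$N_3$ & $aba$, $cdc$ & $bc$, $ac$, $db$\\
$N_4$ & $aba$, $cdc$ & $bc$, $ca$, $db$\\
$N_5$ & $aba$, $aca$ & $ad$, $cd$, $db$\\
$N_6$ & $aba$, $aca$ & $ad$, $bd$, $cd$\\
$N_7$ & $aba$ & $ca$, $ad$, $cd$\\
$N_8$ & $aba$ & $ac$, $da$, $dc$, $bc$\\
$N_9$ & $aba$ & $ac$, $da$, $dc$, $cb$\\
\hline
\end{tabular}
\qquad
\begin{tabular}[t]{|c|l|l|}
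\hline
 & $2$-cycles & other arcs\\
\hline
$O_1$ & $aba$, $cdc$ & $ac$, $da$\\
$O_2$ & $aba$, $aca$ & $bd$, $cd$\\
$O_3$ & $aba$, $aca$ & $bd$, $cd$, $da$\\
$O_4$ & $aba$ & $ac$, $ad$, $cd$, $bc$\\
$O_5$ & $aba$ & $ac$, $ad$, $cd$, $cb$\\
\hline
\end{tabular}
\caption{Two families of digraphs on $\{a,b,c,d\}$, up to converse. The labelling within a family may differ from that of \cite{HMM}.}
\label{tab}
\end{table}

\begin{theorem}[Havet et al.~\cite{HMM}]\label{thm:HMM}
Let $F$ be a digraph of order $4$ other than the digraphs $O_1,\dots,O_5$ of Table~\ref{tab} and their converses. If two big vertices of $F$ form a directed $2$-cycle, or if $F$ or its converse is one of $N_1,\dots,N_9$, then $F$ is intractable. Otherwise $F$ is tractable.
\end{theorem}

The five exceptions were left open. As noted in \cite{HMM}, the reduction from {\sc $2$-Linkage} that gives all the intractable cases fails for them. We remove the exceptions.

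\begin{theorem}\label{thm:main}
Let $F$ be any digraph of order $4$. If two big vertices of $F$ form a directed $2$-cycle, or if $F$ or its converse is one of $N_1,\dots,N_9$, then $F$-\pb\ is NP-complete. In every other case it can be solved in polynomial time.
\end{theorem}

Thus Conjecture~\ref{conj} holds for all digraphs of order at most $4$. We prove somewhat more than this requires. The only big vertex of $O_j$ is $a$. For $p\ge 0$, let $O_j^p$ be obtained from $O_j$ by adding $p$ vertices, each forming a directed $2$-cycle with $a$, so that $O_j^0=O_j$. The {\it centre} of an $O_j^p$-subdivision is the vertex corresponding to $a$.

\begin{theorem}\label{thm:five}
Let $F=O_1$, or let $F=O_j^p$ with $2\le j\le 5$ and $p\geq 0$. Given a digraph $D$ and a vertex $v$, one can decide in polynomial time whether $D$ contains an $F$-subdivision with centre $v$. In particular, $F$ is tractable.
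\end{theorem}

We do not settle Conjecture~\ref{conj} in general, and we do not know the complexity of $O_1^p$-\pb\ for $p\ge1$.

As in \cite{BHM,HMM}, we delete the centre and look for disjoint paths from its outneighbours to its inneighbours, with some further paths attached. For $O_4$ and $O_5$, a variant of the argument used in \cite{HMM} for superstars suffices. For $O_2$ and $O_3$ we reduce the input along minimum cuts, in the spirit of the tripod algorithm of \cite{HMM}.

The digraph $O_1$ needs a different tool. Here we seek two disjoint paths, and a directed cycle that shares an arc with one of them and avoids the other. Large directed treewidth does not force this configuration, because every directed cycle of a cylindrical grid meets every path from the inner boundary to the outer one. So the Directed Grid Theorem~\cite{KK} does not apply directly. We use instead the algorithm for sign-nonsingular matrices of Robertson, Seymour and Thomas~\cite{RST} and McCuaig~\cite{McC04}, through the following result.

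\begin{theorem}\label{thm:cycles}
Given a digraph $D$ and a vertex $o$, one can decide in polynomial time whether $D$ has two disjoint directed cycles, one of which contains $o$.
\end{theorem}

For comparison, the problem with no prescribed vertex was solved in polynomial time by McCuaig~\cite{McC93}, and the problem with one prescribed vertex on each cycle is NP-complete~\cite{FHW}.

Sections~\ref{sec:def} and~\ref{sec:tools} contain the notation, the tools, and the proof of Theorem~\ref{thm:cycles}. We prove Theorem~\ref{thm:five} in Section~\ref{sec:tractable} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Definitions and notations}\label{sec:def}

Undefined terms are as in \cite{BG}. Disjoint means vertex-disjoint. We write $X+x$ and $X-x$ for $X\cup\{x\}$ and $X\setminus\{x\}$. A {\it dipath} is a directed path, possibly of length $0$. The initial and terminal vertices of a dipath $P$ are $s(P)$ and $t(P)$, and $P[x,y]$ is its subpath from $x$ to $y$. For vertex sets or subdigraphs $X$ and $Y$, an {\it $(X,Y)$-dipath} is a dipath $P$ that meets $X$ exactly in $s(P)$ and $Y$ exactly in $t(P)$. Every dipath starting in $X$ and ending in $Y$ contains one.

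Let $S$ and $T$ be sets of $k$ vertices of a digraph $D$; they may intersect. An {\it $(S,T)$-routing} is a family $L$ of $k$ disjoint $(S,T)$-dipaths. The way in which it pairs $S$ with $T$ is not prescribed. We identify $L$ with the union of its dipaths.

For $s\in S$, let $R_L(s)$ be the set of vertices that can be reached from $s$ in $D$ while avoiding the $k-1$ dipaths of $L$ that do not start at $s$. Every vertex reachable from $S$ lies in one of these sets: take a dipath from $S$ to it and consider its last vertex on $L$. A {\it confluence} of $L$ is a vertex that lies in two of the sets $R_L(s)$. Equivalently, it is a vertex outside $L$ which is the end of two dipaths that start on different members of $L$ and have no other vertex on $L$.

\section{Known results and tools}\label{sec:tools}

\subsection{Menger's Theorem}

Both parts of the next theorem follow from the augmenting path algorithm, which finds the dipaths or the set in polynomial time. For (ii), see Perfect~\cite{Per}.

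\begin{theorem}[Menger]\label{thm:menger}
Let $S$ and $T$ be vertex sets of a digraph, and let $k\ge 0$.
\begin{itemize}
\item[(i)] Either there are $k+1$ disjoint $(S,T)$-dipaths, or some set of at most $k$ vertices meets all $(S,T)$-dipaths.
\item[(ii)] In the first case, given any $k$ disjoint $(S,T)$-dipaths $P_1,\dots,P_k$, the $k+1$ dipaths can be chosen so that their terminal vertices include $t(P_1),\dots,t(P_k)$.
\end{itemize}
\end{theorem}

Suppose that $X$ meets all $(S,T)$-dipaths of $D$. Let $W(X)$ be the set of vertices reachable from $S\setminus X$ in $D-X$, and let $Z(X)=V(D)\setminus(W(X)\cup X)$. No arc goes from $W(X)$ to $Z(X)$, and no vertex of $W(X)$ can reach $T$ in $D-X$.

\begin{lemma}\label{lem:sides}
Let $X$ be a set of $k$ vertices meeting all $(S,T)$-dipaths. In any family of $k$ disjoint dipaths starting in $S$ and ending in $T$, each dipath has exactly one vertex in $X$. Its earlier vertices are in $W(X)$ and its later vertices are in $Z(X)$.
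\end{lemma}

\begin{proof}
Each of the $k$ dipaths meets $X$, so each meets it once. In $D-X$, the earlier vertices are reachable from $S$, and the later ones can reach $T$.
\end{proof}

Suppose now that $|S|=k$ and that there are $k$ disjoint $(S,T)$-dipaths. A {\it cut} of $(D,S,T)$ is a set $X$ of $k$ vertices meeting all $(S,T)$-dipaths; for instance, $S$ is a cut. Set $D^X=D[X\cup Z(X)]$, and call an $(S,X)$-routing of $D[W(X)\cup X]$ an {\it initial routing}. Lemma~\ref{lem:sides} immediately gives the following.

\begin{lemma}\label{lem:split}
Let $X$ be a cut and let $T'\subseteq T$ have size $k$. Initial routings exist, and the $(S,T')$-routings of $D$ are exactly the unions $L_1\cup L_2$ of an initial routing $L_1$ and an $(X,T')$-routing $L_2$ of $D^X$. A confluence of $L_2$ in $D^X$ is a confluence of $L_1\cup L_2$ in $D$.
\end{lemma}

\subsection{Sign-nonsingular matrices}

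A real square matrix is {\it sign-nonsingular} if every real matrix with the same pattern of positive, negative and zero entries is nonsingular. Equivalently, the standard expansion of its determinant has a non-zero term, and all non-zero terms have the same sign (see \cite{BS}). Klee, Ladner and Manber~\cite{KLM} reduced the recognition of these matrices to the even directed cycle problem, which was later solved.

\begin{theorem}[Robertson, Seymour and Thomas~\cite{RST}; McCuaig~\cite{McC04}]\label{thm:SNS}
Sign-nonsingular matrices can be recognized in polynomial time.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
We may assume that some directed cycle contains $o$. Define a matrix $M$ indexed by $V(D)$ as follows: $M_{uv}=-1$ for each arc $uv$, $M_{uu}=1$ for each $u\ne o$, and all other entries, including $M_{oo}$, are $0$.

The non-zero terms of $\det M$ correspond to the families of disjoint directed cycles in which some cycle contains $o$; the vertices on no cycle are the fixed points of the permutation. A cycle of length $\ell$ contributes the factor $(-1)^{\ell-1}(-1)^{\ell}=-1$. Hence a family of $c$ cycles gives the term $(-1)^c$. There is therefore a negative term, and there is a positive term if and only if the two required cycles exist. So they exist if and only if $M$ is not sign-nonsingular, and Theorem~\ref{thm:SNS} applies.
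\end{proof}

\section{The remaining digraphs are tractable}\label{sec:tractable}

Theorem~\ref{thm:five} is the union of Propositions~\ref{prop:45}, \ref{prop:3}, \ref{prop:2} and~\ref{prop:1} below. The integers $p$ and $k$ are fixed throughout.

\subsection{Easier cases}

For an $(S,T)$-routing $L$ and $T'\subseteq T$, let $L[T']$ be the union of the dipaths of $L$ that end in $T'$.

\begin{lemma}\label{lem:link}
Let $(T_1,T_2)$ be a partition of $T$. If there is an $(L[T_1],L[T_2])$-dipath for one $(S,T)$-routing $L$, then there is one for every $(S,T)$-routing $L$.
\end{lemma}

\begin{proof}
Suppose that there is none for $L$, and let $S_1=S\cap V(L[T_1])$. Then $T_2$ cannot be reached from $S_1$. As $|S_1|=|T_1|$, every routing $L'$ joins $S_1$ onto $T_1$. An $(L'[T_1],L'[T_2])$-dipath would then make $T_2$ reachable from $S_1$.
\end{proof}

\begin{proposition}\label{prop:45}
Theorem~\ref{thm:five} holds for $O_4^p$ and $O_5^p$.
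\end{proposition}

\begin{proof}
Choose a vertex $d'\ne v$ and $q\in\{1,2\}$, where $q=1$ is allowed only if $vd'$ is an arc. In $D'=D-\{v,d'\}$, choose a set $S$ of $p+1+q$ outneighbours of $v$, a set $T_1$ of $p+1$ inneighbours of $v$, and a set $T_2$ of $q$ inneighbours of $d'$ disjoint from $T_1$.

An $(S,T_1\cup T_2)$-routing $L$ of $D'$ extends to $p+1$ directed cycles through $v$ and two $(v,d')$-dipaths, one of which is the arc $vd'$ if $q=1$. Adding an $(L[T_1],L[T_2])$-dipath of $D'$ gives an $O_4^p$-subdivision with centre $v$, in which the ends of this dipath correspond to $b$ and $c$. Every such subdivision arises in this way. There are polynomially many choices, and by Lemma~\ref{lem:link} it is enough to test one routing for each. For $O_5^p$ we look for an $(L[T_2],L[T_1])$-dipath instead.
\end{proof}

Now let $|S|=k$ and $|T|=k+1$. A vertex $t\in T$ is {\it omissible} if there is an $(S,T-t)$-routing. This routing is allowed to pass through $t$.

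\begin{lemma}\label{lem:three}
Some $t\in T$ is a confluence of an $(S,T-t)$-routing if and only if at least three vertices of $T$ are omissible.
\end{lemma}

\begin{proof}
If $t$ is a confluence of an $(S,T-t)$-routing, then either of two of its dipaths can be diverted to $t$. The ends of these two dipaths and $t$ are omissible.

Conversely, suppose that three vertices are omissible. Let $X$ be a cut with $|W(X)|$ maximum. Every cut $X'$ of $(D^X,X,T)$ is a cut of $(D,S,T)$, and in $D$ it satisfies $W(X')\supseteq W(X)\cup(X\setminus X')$. Hence $X'=X$. By Lemma~\ref{lem:split} we may replace $(D,S)$ by $(D^X,X)$, and so assume that $S$ is the only cut.

Suppose first that $T=S+t$. Two vertices $s\in S$ are omissible, and for each of them there is an $(s,t)$-dipath avoiding $S-s$. So $t$ is a confluence of the $(S,S)$-routing.

Otherwise, take $s\in S\setminus T$ and add a new source $s^*$ with the same outneighbours as $s$. Suppose that a set of at most $k$ vertices meets all $(S+s^*,T)$-dipaths. Since $D$ has $k$ disjoint $(S,T)$-dipaths, this set is a cut of $(D,S,T)$, so it is $S$. But one of those $k$ dipaths starts at $s$, and replacing $s$ by $s^*$ makes it avoid $S$, a contradiction. By Menger's Theorem there is thus an $(S+s^*,T)$-routing. In $D$ it gives two dipaths $P$ and $P^*$ that share only their initial vertex $s$, and $k-1$ further dipaths with union $M$.

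Some omissible vertex differs from $t(P)$ and $t(P^*)$, so there are two disjoint dipaths from $S$ to these two vertices. One of them avoids $s$, and hence contains an $(M,(P\cup P^*)-s)$-dipath avoiding $s$. By symmetry we may assume that this dipath ends on $P^*$. Then $t(P^*)$ is a confluence of the $(S,T-t(P^*))$-routing $M\cup P$.
\end{proof}

\begin{proposition}\label{prop:3}
Theorem~\ref{thm:five} holds for $O_3^p$.
\end{proposition}

\begin{proof}
Let $k=p+2$. An $O_3^p$-subdivision with centre $v$ yields sets $S\subseteq N^+(v)$ and $T\subseteq N^-(v)$ of sizes $k$ and $k+1$, and a vertex $t\in T$ that is a confluence of an $(S,T-t)$-routing $L$ in $D-v$.

Conversely, suppose that these exist. Take two dipaths of $D-v$ ending at $t$ that start on different members of $L$ and are otherwise disjoint from $L$. Stop the second where it first meets the first. Together with $L$ and the arcs from $v$ to $S$ and from $T$ to $v$, they form an $O_3^p$-subdivision with centre $v$.

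By Lemma~\ref{lem:three}, it now suffices to count the omissible vertices for each choice of $S$ and $T$.
\end{proof}

\subsection{$O_2$ is tractable}

We consider the following problem.

\medskip
\noindent {\sc Confluence}\\
\underline{Input}: A digraph $D$ and two sets $S,T$ of $k$ vertices for which an $(S,T)$-routing exists.\\
\underline{Question}: Does some $(S,T)$-routing have a confluence?

\begin{theorem}\label{thm:confluence}
{\sc Confluence} can be solved in polynomial time.
\end{theorem}

\begin{proof}
We give a recursive procedure {\tt confluence}$(D,S,T)$. When the answer is `no', it also returns the sets $R(s)=\bigcup_L R_L(s)$ for $s\in S$, where $L$ ranges over all $(S,T)$-routings.

First delete the arcs entering $S$ and the vertices not reachable from $S$. This changes neither the routings nor the sets $R_L(s)$. If $S=T$, there is only one routing and we examine it directly.

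Otherwise $T$ is a cut different from $S$. By trying all sets of $k$ vertices, find a cut $X\neq S$ for which $W=W(X)$ has minimum size. Note that $W\supseteq S\setminus X\ne\emptyset$. For $s\in S\setminus X$, let $W_s$ be the set of vertices reachable from $s$ in $D[W]$. For $s\in S\cap X$, let $W_s=\emptyset$. These sets cover $W$. If two of them intersect, we return `yes', as justified by the next claim.

\begin{claim}\label{cl:block}
If two of the sets $W_s$ intersect, then some $(S,T)$-routing has a confluence.
\end{claim}

\begin{subproof}
Write $S\setminus X=\{s_1,\dots,s_r\}$ and $X\setminus S=\{x_1,\dots,x_r\}$, so that some initial routing contains an $(s_i,x_i)$-dipath $P_i$ for each $i$. By adding outneighbours one at a time, extend the sets $V(P_i)-x_i$ to a partition $(U_1,\dots,U_r)$ of $W$ in which all of $U_i$ is reachable from $s_i$ in $D[U_i]$.

Call a vertex of $U_i$ an {\it entry} if it has an inneighbour in $W\setminus U_i$. No $s_i$ is an entry. Some entry exists, since otherwise $W_{s_i}=U_i$ for all $i$. If $U_i$ contains an entry, let $v_i$ be one at maximum distance from $s_i$ in $D[U_i]$; otherwise let $v_i=s_i$. Let $B_i$ be the set of those $u\in U_i$ for which every $(s_i,u)$-dipath of $D[U_i]$ contains $v_i$. The set $B_i-v_i$ contains no vertex of $S$, no entry, and no outneighbour of a vertex of $U_i\setminus B_i$. Therefore
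\begin{equation}\label{eq:dom}
\text{every dipath of $D[W]$ that starts in $S$ and ends in $B_i$ contains $v_i$.}
\end{equation}

Let $H$ be the auxiliary digraph on $\{1,\dots,r\}$, with loops allowed, in which $ij$ is an arc when $x_j$ has an inneighbour in $U_i$. The dipaths $P_i$ give a loop at every vertex. Let $I$ be the vertex set of a strong component of $H$ that no arc enters.

Suppose that for all $i,j\in I$, every inneighbour of $x_j$ in $U_i$ lies in $B_i$. Let $X'$ be obtained from $X$ by replacing $x_i$ with $v_i$ for every $i\in I$. Consider a dipath that starts in $S$ and meets $X$. If its first vertex in $X$ is not in $X'$, then it is some $x_j$ with $j\in I$. The preceding vertex then lies in some $B_i$ with $i\in I$, and the dipath contains $v_i$ by \eqref{eq:dom}. So every such dipath meets $X'$. It follows that $X'$ is a cut and that $W(X')\subsetneq W$. By the choice of $X$, we have $X'=S$. This forces $I=\{1,\dots,r\}$ and $v_i=s_i$ for all $i$, which contradicts the existence of an entry.

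Hence there are $i,j\in I$ such that $x_j$ has an inneighbour in $U_i\setminus B_i$. In particular $v_i\ne s_i$, so $v_i$ has an inneighbour in some $U_h$ with $h\ne i$. The arc $ij$ is a loop or lies on a directed cycle of $H$. Using loops at the other vertices, we get a permutation $\sigma$ such that $\sigma(i)=j$ and $\ell\sigma(\ell)\in A(H)$ for all $\ell$. Join each $s_\ell$ to $x_{\sigma(\ell)}$ through $U_\ell$, avoiding $v_i$ when $\ell=i$. With the vertices of $S\cap X$, this gives an initial routing, which extends to an $(S,T)$-routing by Lemma~\ref{lem:split}. The vertex $v_i$ is not on this routing. It is reachable from $s_i$ within $U_i$ and from $s_h$ within $U_h+v_i$, so it is a confluence.
\end{subproof}

Assume from now on that the sets $W_s$ are pairwise disjoint. Then no arc joins two of them. An initial routing has {\it type} $\pi$ if it joins each $s\in S$ to $\pi(s)$. Here $\pi:S\to X$ is a bijection fixing $S\cap X$ pointwise. For $s\notin X$ the dipath starting at $s$ lies in $D[W_s+\pi(s)]$, and these subdigraphs are disjoint. So reachability tests decide whether there is an initial routing of a given type, and whether there is one that also avoids a given vertex.

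Call {\tt confluence}$(D^X,X,T)$. If it returns `yes', so do we, by Lemma~\ref{lem:split}. Otherwise it returns sets $R'(x)=\bigcup_{L_2}R'_{L_2}(x)$ for $x\in X$, where the primes refer to $D^X$.

\begin{claim}\label{cl:step}
Some $(S,T)$-routing has a confluence if and only if there are distinct $s,s'\in S$, a bijection $\pi$, and an arc $zw$ with $z\in R'(\pi(s))$ and $w\in W_{s'}$, such that some initial routing of type $\pi$ avoids $w$. If none has a confluence, then $R(s)=W_s\cup\bigcup_\pi R'(\pi(s))$, where $\pi$ ranges over the types of the initial routings.
\end{claim}

\begin{subproof}
Let $L=L_1\cup L_2$ be as in Lemma~\ref{lem:split}, with $L_1$ of type $\pi$. Every vertex of $D^X$ is reachable from $X$ in $D^X$, and $L_2$ has no confluence there. Hence the sets $V_s=W_s\cup R'_{L_2}(\pi(s))$ partition $V(D)$. Moreover, $V_s$ contains the dipath of $L$ starting at $s$, and $V_s\subseteq R_L(s)$.

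If an arc $zw$ goes from $V_s$ to $V_{s'}\setminus V(L)$ for some $s'\neq s$, then $w$ is a confluence. If there is no such arc, then $R_L(s)=V_s$ for all $s$, and $L$ has no confluence.

Consider such an arc. We have $w\notin X$, since $X\subseteq V(L)$. Thus $z\notin W$, because all arcs leaving $W_s$ end in $X$. Then $w\notin Z(X)$, as otherwise $w$ would be a confluence of $L_2$ in $D^X$. So these arcs are exactly the arcs from $R'_{L_2}(\pi(s))$ to $W_{s'}\setminus V(L_1)$. Since $L_1$ and $L_2$ can be chosen independently, both assertions follow.
\end{subproof}

Claim~\ref{cl:step} lets us finish in polynomial time. The procedure makes at most one recursive call, on a digraph with fewer vertices, so its total running time is polynomial.
\end{proof}

\begin{proposition}\label{prop:2}
Theorem~\ref{thm:five} holds for $O_2^p$.
\end{proposition}

\begin{proof}
There is an $O_2^p$-subdivision with centre $v$ if and only if, for some $S\subseteq N^+(v)$ and $T\subseteq N^-(v)$ of size $p+2$, an $(S,T)$-routing has a confluence in $D-v$. This is seen as in Proposition~\ref{prop:3}, now stopping both dipaths at the vertex where the second first meets the first. Apply Theorem~\ref{thm:confluence} to every pair $S,T$ that has a routing.
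\end{proof}

\subsection{$O_1$ is tractable}

A {\it network} is a digraph $D$ with a set $S$ of two sources and a disjoint set $T$ of two sinks, such that an $(S,T)$-routing exists. In this subsection, routing means $(S,T)$-routing. An {\it ear} of a routing $L$ is a dipath of positive length whose ends are on $L$ and which has no internal vertex and no arc on $L$. It is a {\it back ear} if both ends lie on the same dipath of $L$ and its terminal vertex precedes its initial vertex on that dipath.

\medskip
\noindent {\sc Back Ear}\\
\underline{Input}: A network $D$.\\
\underline{Question}: Does some routing have a back ear?
\medskip

We call $D$ {\it positive} or {\it negative} according to the answer.

\begin{theorem}\label{thm:ear}
{\sc Back Ear} can be solved in polynomial time.
\end{theorem}

A positive network has a directed cycle disjoint from an $(S,T)$-dipath, and Theorem~\ref{thm:cycles} can detect this. The converse is false, because the cycle may share no arc with the other dipath of a routing. We shall describe all such cycles in a negative network and then show how to destroy them.

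A vertex or an arc is {\it live} if it belongs to some routing, and {\it dead} otherwise. A vertex is {\it essential} if it belongs to every routing. A {\it strong set} is a set $K$ of at least two vertices such that $D[K]$ is strong; it is disjoint from $S\cup T$. A {\it passage} through $K$ consists of three disjoint dipaths: an $(S,K)$-dipath, a $(K,T)$-dipath, and an $(S,T)$-dipath avoiding $K$.

\begin{lemma}\label{lem:passage}
If there is a passage through a strong set $K$, then $D$ is positive.
\end{lemma}

\begin{proof}
Let the first dipath end at $u$ and the second start at $v$; then $u\ne v$. Join them by a $(u,v)$-dipath of $D[K]$. The resulting dipath $P$ forms a routing with the third one. The vertices of $P$ divide a $(v,u)$-dipath of $D[K]$ into subpaths. Since $u$ precedes $v$ on $P$, one of these is a back ear.
\end{proof}

A strong set $K$ is {\it free} if some routing avoids it. Let $D_K$ be obtained from $D$ by deleting the arcs of $D[K]$. A free strong set $K$ is {\it inert} if there is no $v\in K$ for which $D_K$ has three disjoint $(S+v,\,T\cup(K-v))$-dipaths. Both properties can be tested in polynomial time.

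\begin{lemma}\label{lem:grow}
Given a free strong set $K$, one can in polynomial time either conclude that $D$ is positive or find an inert set containing $K$.
\end{lemma}

\begin{proof}
Suppose that $v\in K$ shows that $K$ is not inert. Apply Theorem~\ref{thm:menger}(ii) to a routing that avoids $K$. We get three disjoint $(S+v,T\cup(K-v))$-dipaths of $D_K$, whose terminal vertices are those of $T$ and some $u\in K-v$. If the dipath starting at $v$ ends in $T$, the three form a passage and $D$ is positive. Otherwise it ends at $u$. It has an internal vertex since it lies in $D_K$, and the other two dipaths form a routing. Adding its vertices to $K$ gives a larger free strong set, with which we repeat the argument.
\end{proof}

\begin{lemma}\label{lem:inert}
Let $K$ be an inert set.
\begin{itemize}
\item[(i)] All arcs of $D[K]$ are dead.
\item[(ii)] Suppose that all vertices of $K$ are live, and let $L$ be a routing avoiding $K$. Then $|K|=2$. Moreover, for each dipath $P$ of $L$, some vertex of $K$ lies on an ear of $L$ that has both ends on $P$ and only live arcs.
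\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that a routing $\{P',Q'\}$ has two vertices of $K$ on $P'$, and let $v$ be the last vertex of $P'$ in $K$. Take $P'$ up to its first vertex in $K$, the dipath $P'[v,t(P')]$, and $Q'$ up to its first vertex in $K\cup T$. These are three disjoint $(S+v,T\cup(K-v))$-dipaths of $D_K$, a contradiction.

(ii) Write $L=\{P,Q\}$. For each $v\in K$, Menger's Theorem gives a set $X_v$ of at most two vertices meeting all $(S+v,T\cup(K-v))$-dipaths of $D_K$. It must consist of a vertex $p_v$ of $P$ and a vertex $q_v$ of $Q$. Let $W_v$ and $Z_v$ be the sets $W(X_v)$ and $Z(X_v)$, taken in $D_K$ with respect to $S+v$ and $T\cup(K-v)$. Then $v\in W_v$ and $K-v\subseteq Z_v$. By (i) every routing lies in $D_K$, so Lemma~\ref{lem:sides} applies to it and to each $X_v$.

For $v\in K$, choose a dipath $P_v$ that contains $v$ and belongs to a routing. Let $J_v$ be its subpath from the last vertex of $L$ before $v$ to the first vertex of $L$ after $v$. This is an ear of $L$ with only live arcs.

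Let $w\in K-v$. As $v\in Z_w\cap W_v$, the dipath $P_v$ meets $X_w$ before $v$ and $X_v$ after $v$. Both sets are contained in $V(L)$, so $J_v$ is contained in the subpath of $P_v$ from $X_w$ to $X_v$. Hence
\[
s(J_v)\in (X_w\cup Z_w)\cap W_v\qquad\text{and}\qquad t(J_v)\in Z_w\cap(W_v\cup X_v).
\]
Now apply Lemma~\ref{lem:sides} to $L$. If $J_v$ has an end on $P$, then $p_w$ strictly precedes $p_v$ on $P$. Symmetrically, if $J_w$ has an end on $P$, then $p_v$ strictly precedes $p_w$. So at most one of the ears $J_v$, $v\in K$, has an end on $P$, and the same holds for $Q$. Therefore $|K|=2$, one of the two ears has both ends on $P$, and the other has both ends on $Q$.
\end{proof}

The next two lemmas will allow us to assume that all vertices are live.

\begin{lemma}\label{lem:live}
One can in polynomial time either conclude that $D$ is positive or determine all live arcs and vertices.
\end{lemma}

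\begin{proof}
The live vertices are the ends of the live arcs. To test an arc $uv$, delete it, add new vertices $s^*,t^*$ and the arcs $s^*v$ and $ut^*$, and look for an $(S+s^*,T+t^*)$-routing. If there is none, then $uv$ is dead. If we find one that does not join $s^*$ to $t^*$, then it gives a routing of $D$ through $uv$. Otherwise we obtain a directed cycle through $uv$ and a routing disjoint from it. Apply Lemma~\ref{lem:grow} to the vertex set of this cycle. Either $D$ is positive, or $u$ and $v$ lie in an inert set and $uv$ is dead by Lemma~\ref{lem:inert}(i).
\end{proof}

To {\it bypass} a vertex $z$ is to delete it and to add all missing arcs $uw$ with $u\in N^-(z)$, $w\in N^+(z)$ and $u\ne w$.

\begin{lemma}\label{lem:bypass}
Let $D'$ be obtained from $D$ by bypassing a dead vertex $z$. Then $D'$ is a network with the same routings as $D$, and it is positive if and only if $D$ is.
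\end{lemma}

\begin{proof}
The vertices of $S$ and $T$ remain sources and sinks, and every routing of $D$ survives. Suppose that a routing of $D'$ uses a new arc. On each of its dipaths that does so, replace the portion from the tail $u$ of the first new arc to the head $w$ of the last new arc by $uzw$. If only one dipath is changed, we get a routing of $D$ through $z$.

If both are changed, we get dipaths $A_1,A_2$ from $S$ to $z$ and $B_1,B_2$ from $z$ to $T$ in $D$, which are disjoint apart from $z$. A dipath of any routing of $D$ avoids $z$, and contains an $((A_1\cup A_2)-z,(B_1\cup B_2)-z)$-dipath $R$. Say that $R$ goes from $A_i$ to $B_j$. Then $(A_i\cup R\cup B_j)-z$ contains an $(S,T)$-dipath, which forms a routing with $A_{3-i}\cup B_{3-j}$. In both cases $z$ is live, a contradiction. So the routings are the same.

A back ear in $D$ through $z$ can be shortened to one in $D'$. A back ear in $D'$ gives a directed walk in $D$ with the same ends and no internal vertex on the routing, and this walk contains a back ear.
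\end{proof}

We can now describe the cycles that have to be destroyed.

\begin{lemma}\label{lem:negative}
Let $D$ be a negative network in which all vertices are live, and let $C$ be a directed cycle disjoint from some $(S,T)$-dipath $R$. Then $V(C)$ is an inert set of size $2$, or $C$ has an essential vertex whose two incident arcs on $C$ are dead.
\end{lemma}

\begin{proof}
Set $K=V(C)$. If $K$ is free, then by Lemmas~\ref{lem:grow} and~\ref{lem:inert}(ii) it is contained in, and so equal to, an inert set of size $2$. Assume that $K$ is not free. By Menger's Theorem, a single vertex $z$ meets all $(S,T)$-dipaths of $D-K$. Let $W$ be the set of vertices reachable from $S-z$ in $D-(K+z)$.

Call $u\in K$ an {\it entrance} if some $(S,K)$-dipath $A$ ending at $u$ is disjoint from some $(S,T)$-dipath $R_1$ of $D-K$. Call $v\in K$ an {\it exit} if some $(K,T)$-dipath $B$ starting at $v$ is disjoint from some $(S,T)$-dipath $R_2$ of $D-K$. In this situation $R_1$ and $R_2$ both contain $z$. Hence $A-u$ and the part of $R_1$ before $z$ lie in $W$, while $B-v$ and the part of $R_2$ after $z$ avoid $W+z$. If $u\ne v$, then $A$, $B$ and $R_1[s(R_1),z]\cup R_2[z,t(R_2)]$ form a passage, contrary to Lemma~\ref{lem:passage}. So every entrance is equal to every exit.

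Let $L$ be any routing. Stop each of its dipaths at its first vertex in $K\cup T$, and let $Y$ be the set of the resulting terminal vertices that lie in $K$. This gives two disjoint $(S,T\cup Y)$-dipaths in $D-(K\setminus Y)$. By Theorem~\ref{thm:menger}(ii) applied to $R$, there are two such dipaths of which one ends in $T$. The other ends in $Y$, because $K$ is not free. Thus, on some dipath of $L$, the first vertex in $K$ is an entrance. Dually, on some dipath of $L$, the last vertex in $K$ is an exit.

Entrances and exits therefore exist, so one vertex $v$ is both the only entrance and the only exit. Every routing has a dipath on which $v$ is both the first and the last vertex in $K$. Hence $v$ is essential, and the two arcs of $C$ at $v$ are dead.
\end{proof}

An arc is {\it special} if it is dead and has an essential end, or if its two ends form an inert set. By Lemma~\ref{lem:inert}(i), every special arc is dead.

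\begin{lemma}\label{lem:positive}
Let $D$ be a positive network in which all vertices are live. Then some routing has a back ear in which no arc, except possibly the first and the last, is special.
\end{lemma}

\begin{proof}
Choose a routing $L=\{P,Q\}$ and a back ear $B$ of $L$ so that $B$ has as few dead arcs as possible and, subject to this, is as short as possible. Let the ends of $B$ be on $P$. Suppose that $B$ has a special arc $e$ that is neither its first nor its last arc. The ends of $e$ are not on $L$, so they are not essential, and hence they form an inert set avoided by $L$. By Lemma~\ref{lem:inert}(ii), an internal vertex $v$ of $B$ lies on an ear $J$ of $L$ with both ends on $P$ and only live arcs.

Since $B$ contains the dead arc $e$, our choice implies that $J$ is not a back ear. So $\Theta=P\cup J$ is acyclic, it avoids $Q$, and each of its vertices lies on an $(s(P),t(P))$-dipath of $\Theta$. Let $B'$ be the subpath of $B$ that contains $e$, has both ends on $\Theta$, and has no internal vertex on $\Theta$. It is a proper subpath of $B$, because $v$ is on $\Theta$. Set $y=s(B')$ and $x=t(B')$.

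If $\Theta$ has an $(x,y)$-dipath, then some $(s(P),t(P))$-dipath $P'$ of $\Theta$ visits $x$ and later $y$. Then $B'$ is a back ear of $\{P',Q\}$, contrary to the choice of $B$. Otherwise, an $(s(P),y)$-dipath and an $(x,t(P))$-dipath of $\Theta$ are disjoint. With $B'$ they form an $(S,T)$-dipath that contains $e$ and avoids $Q$. Then $e$ is live, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ear}]
Run the algorithm of Lemma~\ref{lem:live}. If it finds that $D$ is positive, return `yes'. Otherwise, bypass the dead vertices one after another. By Lemma~\ref{lem:bypass} this changes neither the answer nor the set of live arcs. So we may assume that all vertices are live and that the live arcs are known. The essential vertices and the inert sets of size $2$, and hence the special arcs, are then found using Theorem~\ref{thm:menger}.

A set $E$ of at most two special arcs is {\it admissible} unless it consists of the arcs of a directed $2$-cycle, or of an arc entering and an arc leaving the same essential vertex. Let $D(E)$ be obtained from $D$ by deleting all special arcs not in $E$.

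\begingroup
\renewcommand{\theclaim}{\ref{thm:ear}.1}
\begin{claim}
$D$ is positive if and only if, for some admissible $E$, the digraph $D(E)$ contains a directed cycle and an $(S,T)$-dipath that are disjoint.
\end{claim}
\endgroup

\begin{subproof}
Suppose that $D$ is positive. Take a routing $\{P,Q\}$ and a back ear $B$ with ends on $P$, as given by Lemma~\ref{lem:positive}. Let $E$ be the set of special arcs of $B$. It is admissible, because $B$ is a dipath whose internal vertices are not essential. The arcs of $P$ and $Q$ are live, so $D(E)$ contains both $Q$ and the directed cycle $B\cup P[t(B),s(B)]$.

Suppose that $D$ is negative and that $D(E)$ contains a directed cycle $C$ disjoint from an $(S,T)$-dipath. By Lemma~\ref{lem:negative}, applied in $D$, the cycle $C$ has two special arcs that form a $2$-cycle or are consecutive at an essential vertex. Both belong to $E$, so $E$ is not admissible.
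\end{subproof}

There are polynomially many admissible sets $E$. For each of them, add to $D(E)$ a vertex $o$, with arcs from $o$ to $S$ and from $T$ to $o$. The condition of the claim holds for $E$ exactly when the resulting digraph has two disjoint directed cycles, one of them through $o$. Theorem~\ref{thm:cycles} decides this in polynomial time.
\end{proof}

\begin{proposition}\label{prop:1}
Theorem~\ref{thm:five} holds for $O_1$.
\end{proposition}

\begin{proof}
Add to $D-v$ a set $S$ of two new vertices with all arcs from $S$ to $N^+(v)$, and a set $T$ of two new vertices with all arcs from $N^-(v)$ to $T$. Identifying the four new vertices with $v$ turns a routing into two directed cycles of $D$ that meet only in $v$, and every such pair of cycles arises in this way. If there is no routing, we return `no'. Otherwise we have a network. A back ear avoids $S\cup T$, since it lies on a directed cycle. It therefore completes the two cycles to an $O_1$-subdivision with centre $v$, in which it represents the arc $dc$. Conversely, every such subdivision gives a routing with a back ear. Theorem~\ref{thm:ear} finishes the proof.
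\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Theorem~\ref{thm:five}, the digraphs $O_1,\dots,O_5$ and their converses are tractable. Each has just one big vertex, and none is an $N_i$ or the converse of one. Theorem~\ref{thm:HMM} covers all other digraphs of order $4$, so Theorem~\ref{thm:main} follows.

To let the reader match Table~\ref{tab} with \cite[Section~7]{HMM}, we go through the cases of that analysis in which a digraph was left undecided. In each of them, no $2$-cycle of $F$ has two big vertices, and we work up to isomorphism and converse.

\medskip
\noindent\underline{Case 1}: $F$ has two disjoint $2$-cycles and a big vertex. A vertex is big exactly when it is adjacent to both vertices of the other $2$-cycle. With one big vertex, $F$ is $N_1$ or $O_1$. With two, it is $N_2$, $N_3$ or $N_4$.

\medskip
\noindent\underline{Case 2}: The $2$-cycles of $F$ are $aba$ and $aca$, and there are at least two other arcs. Each of $b$ and $c$ is incident with at most one of these. If there are two such arcs, they form one of the sets $\{bc,ad\}$, $\{ad,bd\}$, $\{bd,da\}$, $\{bd,dc\}$, $\{bd,cd\}$. The first four give digraphs shown tractable in \cite{HMM}, and the last gives $O_2$. If there are three, then $F$ is $N_5$, $N_6$ or $O_3$.

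\medskip
\noindent\underline{Case 3}: The only $2$-cycle of $F$ is $aba$, and there are four other arcs. We may assume that $b$ and $d$ are non-adjacent and that $ac$ is an arc, which leaves eight digraphs. In four of them $d$ has indegree $1$; these are the tractable digraphs $E_5,\dots,E_8$ of \cite{HMM}. If $d$ is a source, then $F$ is $N_8$ or $N_9$. If $d$ is a sink, then $F$ is $O_4$ or $O_5$.

\begin{thebibliography}{99}

\bibitem{BG} J.~Bang-Jensen and G.~Gutin. {\it Digraphs: Theory, Algorithms and Applications}. Second edition, Springer, London, 2009.

\bibitem{BHM} J.~Bang-Jensen, F.~Havet and A.~K.~Maia. Finding a subdivision of a digraph. {\it Theoret. Comput. Sci.} 562 (2015), 283--303.

\bibitem{BS} R.~A.~Brualdi and B.~L.~Shader. {\it Matrices of Sign-Solvable Linear Systems}. Cambridge Tracts in Math. 116, Cambridge University Press, 1995.

\bibitem{FHW} S.~Fortune, J.~Hopcroft and J.~Wyllie. The directed subgraph homeomorphism problem. {\it Theoret. Comput. Sci.} 10 (1980), 111--121.

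\bibitem{HMM} F.~Havet, A.~K.~Maia and B.~Mohar. Finding a subdivision of a prescribed digraph of order $4$. {\it J. Graph Theory} 87 (2018), 536--560. Section numbers refer to arXiv:1708.01777.

\bibitem{KK} K.~Kawarabayashi and S.~Kreutzer. The directed grid theorem. In {\it Proc. 47th ACM Symposium on Theory of Computing} (2015), 655--664.

\bibitem{KLM} V.~Klee, R.~Ladner and R.~Manber. Signsolvability revisited. {\it Linear Algebra Appl.} 59 (1984), 131--157.

\bibitem{McC93} W.~McCuaig. Intercyclic digraphs. In {\it Graph Structure Theory}, Contemp. Math. 147, Amer. Math. Soc. (1993), 203--245.

\bibitem{McC04} W.~McCuaig. P\'olya's permanent problem. {\it Electron. J. Combin.} 11 (2004), R79.

\bibitem{Per} H.~Perfect. Applications of Menger's graph theorem. {\it J. Math. Anal. Appl.} 22 (1968), 96--111.

\bibitem{RST} N.~Robertson, P.~D.~Seymour and R.~Thomas. Permanents, Pfaffian orientations, and even directed circuits. {\it Ann. of Math.} 150 (1999), 929--975.

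\end{thebibliography}

\end{document}
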